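\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*),leftmargin=*}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\Qpb}{\overline{\mathbb Q}_p}
\newcommand{\Be}{\mathbf B_{e,E}}
\newcommand{\Bp}{\mathbf B^+_{\mathrm{dR},E}}
\newcommand{\Bd}{\mathbf B_{\mathrm{dR},E}}
\newcommand{\M}{\mathbf M}
\newcommand{\Mb}{\overline{\mathbf M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Rep}{\mathrm{Rep}}
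\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lie}{Lie}

\title{Triangulations, flag varieties, \\ and lifting along isogenies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Conti's theorem that a trianguline Galois representation valued in a reductive group remains trianguline when lifted along a central isogeny. A triangulation is a Galois-fixed point of the flag variety over a field of periods, and isogenous groups have the same flag variety. The original assumptions on the weights, on strictness and on the parameter are not needed. The theorem was also stated for non-surjective morphisms with finite central kernel. We show that it is false in that generality, and we prove corrected versions.
\end{abstract}

\maketitle

\section*{Introduction}

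Let $p$ be a prime and $F$ a number field. On the Galois side, Langlands functoriality consists in composing a representation of $G_F$ with a morphism of dual groups. To recognize the image of a transfer, one wants to recover the local properties at $p$ of a representation from those of the composite. For the properties coming from $p$-adic Hodge theory, this problem was studied by Wintenberger \cite{Win} and Conrad \cite{Conrad}. For the representations carried by eigenvarieties the relevant property is Colmez's triangulinity, which de Daruvar \cite{dD} extended to reductive groups: a \emph{triangulation} of a local representation is a reduction of its $(\varphi,\Gamma)$-module, or of its $B$-pair, to a Borel subgroup. A triangulation has a torus-valued \emph{parameter}, and it is called \emph{strict} if no other triangulation has the same one.

In this introduction $E$ is a $p$-adic field, $S\colon H'\to H$ is a morphism of connected reductive $E$-groups whose kernel $Z$ is finite and central of exponent $q$, and $\rho\colon G_F\to H(E)$ is a continuous representation. A \emph{lift} of $\rho$ is a continuous $\rho'$ with $S\circ\rho'=\rho$. We consider two global assumptions.
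\begin{enumerate}[label=(G\arabic*)]
\item The triple $(F,\varnothing,q)$ is not in the special case of the Grunwald--Wang theorem (see Section \ref{global}).
\item There is a finite set of places $\Sigma$, containing the archimedean ones, such that $\rho$ is unramified outside $\Sigma$ and $\rho_v=\rho|_{G_{F_v}}$ lifts to $H'(E)$ for every $v\in\Sigma$.
\end{enumerate}
Conti's lifting theorem is the following. Quasi-regularity is a condition on the Hodge--Tate--Sen weights, recalled in Section \ref{rankone}. Remark \ref{adjust} explains two small adjustments that we had to make to the wording.

\begin{introthm}[{\cite[Theorem 5.12]{Conti}}]\label{A}
Let $S$ be a central isogeny, and assume (G1) and (G2). Let $\Sigma_p$ be a set of $p$-adic places $v$ at which $\rho_v$ is quasi-regular and has a strict triangulation with parameter of the form $S\circ\delta'_v$. Then, after a finite extension of $E$, the representation $\rho$ has a lift that is unramified almost everywhere. Every such lift is trianguline at each $v\in\Sigma_p$, with a parameter that differs from $\delta'_v$ by a $Z$-valued character.
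\end{introthm}

The argument of \cite{Conti}, the only one we know of, goes through a potential triangulability theorem for Schur functors, which extends a result of Berger and Di Matteo \cite{BDM} on tensor products. It uses slope filtrations, Fontaine's classification of $\mathbf B_{\mathrm{dR}}$-representations, the $p$-adic monodromy theorem and a construction of crystalline periods. We use none of these. Our main result is the following.

\begin{introthm}\label{B}
Assume (G1) and (G2), and that $\rho$ takes values in $S(H'(E))$.
\begin{enumerate}
\item There is a lift $\rho'\colon G_F\to H'(E)$, and every lift is unramified almost everywhere.
\item Let $\rho'$ be a lift and $v$ a $p$-adic place. Then $\rho'_v$ is trianguline if and only if $\rho_v$ is trianguline as a representation valued in the group $S(H')$. Their triangulations correspond bijectively, and the lift of a strict triangulation is strict.
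\end{enumerate}
\end{introthm}

If $S$ is an isogeny, then $S(H')=H$ and the assumption on the image of $\rho$ holds after a finite extension of $E$. We thus obtain Theorem \ref{A} with no assumption at $v\in\Sigma_p$ other than triangulinity. The liftability of the parameter becomes a conclusion, and so does the strictness of the lift of a strict triangulation, which was left open in \cite{Conti}.

In \cite[Theorem B, Corollary 5.13]{Conti}, Theorem \ref{A} is also asserted for non-surjective $S$, with $\rho_v$ trianguline in $H$ rather than in $S(H')$. We do not prove that assertion, because \emph{it is false}, even when a global lift exists: Proposition \ref{counter} gives a counterexample over $\Q$ for every $p$. The passage from $H$ to $S(H')$ rests there on \cite[Proposition 5.10]{Conti}, according to which triangulinity can be tested in a faithful representation. Our example also disproves that proposition, which enters the original proof of Theorem \ref{A} as well.

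The paper is organized as follows. In Section \ref{flags} we identify the triangulations of a representation with the Galois-fixed points of a flag variety. In Section \ref{lifting} we deduce Theorems \ref{A} and \ref{B}, and a reader interested only in these can stop there. Section \ref{nonsurj} treats non-surjective morphisms. It contains the counterexample and the following criterion, in which triangulinity is only assumed in $H$. One lemma on algebraic groups is left to the appendix.

\begin{introthm}[Theorem \ref{criterion}, Corollary \ref{rk1}]\label{C}
Let $\rho'$ be a lift of $\rho$, and let $v$ be a $p$-adic place at which $\rho_v$ is trianguline in $H$, with parameter $\delta$. Suppose that the group generated, modulo algebraic characters, by the $\alpha\circ\delta$ for $\alpha$ a root of $H$ has cyclic torsion subgroup. Then $\rho'_v$ is trianguline.

The assumption holds if $\delta$ lifts to $H'$, the group $H'$ has semisimple rank one, and $S$ maps the center of $H'$ into that of $H$.
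\end{introthm}

The last case includes $\Sym^3\colon\GL_2\to\GSp_4$, the motivating example of \cite{Conti}. The method also gives a criterion for potential triangulinity, and with it a short proof of \cite[Theorem A]{BDM}.

Several of the ideas below come from elsewhere. In the theory of bundles on curves it is standard to view Borel reductions as sections of a flag bundle, to extend them from the generic point by properness, and to move them along central isogenies; see for instance \cite{DS}. The closest work on triangulations is their description by Pl\"ucker data, due to de Daruvar and developed by Conti, Moakher and Quast \cite{CMQ}. Proposition \ref{fixed} is a variant of it, and for $\GL_n$ it is essentially \cite[Corollary 3.2]{BDM}; see also \cite{ContiSchur}. Theorem \ref{B}(i) is essentially \cite[Theorem 5.5]{Conrad}, and we include the usual cohomological proof. The proof of Theorem \ref{C} imitates the use of the Lie--Kolchin theorem in differential Galois theory.

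\subsection*{Notation and terminology}
A $p$-adic field is a finite extension of $\Q_p$ inside $\Qpb$. We write $G_K$ for the absolute Galois group of a field $K$. Linear Galois representations and characters of $K^\times$ are continuous. For an algebraic group $G$ over $E$, we write $G^\circ$ for its neutral component and $\Rep_E(G)$ for its category of finite-dimensional algebraic representations.

In local statements $K$ is a $p$-adic field. We call $E$ \emph{large} if it is Galois over $\Q_p$, contains $K$, and splits the reductive groups under consideration. The definition of triangulinity allows a finite extension of $E$, so we take $E$ large whenever we speak of triangulations.

\section{Triangulations as fixed flags}\label{flags}

Let $G$ be a split connected reductive group over $E$, let $B$ be a Borel subgroup, let $T$ be the quotient of $B$ by its unipotent radical, and put $X=G/B$.

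\subsection{Borel structures}
Let $R$ be a non-zero $E$-algebra. A \emph{Borel structure} over $R$ is a pair $(\omega,\iota)$, where $\omega$ is an exact $E$-linear tensor functor from $\Rep_E(B)$ to finite projective $R$-modules, and $\iota$ is a tensor isomorphism $\omega(V)\cong R\otimes_EV$, natural in $V\in\Rep_E(G)$.

For $x\in X(R)$, the fiber $P_x\subset G_R$ of $G\to X$ over $x$ is a $B$-torsor. It defines a Borel structure by $\omega_x(V)=P_x\times^BV$ and $\iota_x(h,v)=hv$.

\begin{lemma}\label{dict}
Every Borel structure over $R$ is isomorphic to $(\omega_x,\iota_x)$ for a unique $x\in X(R)$, and the isomorphism is unique.
\end{lemma}

\begin{proof}
By \cite[Theorem 3.2]{DM}, the construction $P\mapsto P\times^B(-)$ is an equivalence between $B$-torsors over $R$ and functors $\omega$ as above, and the same holds for $G$. Under this equivalence $\iota$ becomes a trivialization of $P\times^BG$, that is, a $B$-equivariant map $P\to G_R$. Such a map induces a point $x\colon\operatorname{Spec}R=P/B\to X$, and it identifies $P$ with $P_x$ because every morphism of torsors is an isomorphism. An isomorphism of Borel structures commutes with the embeddings into $G_R$, which gives both uniqueness claims.
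\end{proof}

\subsection{Application to \texorpdfstring{$B$}{B}-pairs}
Let $\Be$, $\Bp$ and $\Bd$ be the tensor products over $\Q_p$ of $E$ with Fontaine's rings $\mathbf B_{\mathrm{cris}}^{\varphi=1}$, $\mathbf B_{\mathrm{dR}}^+$ and $\mathbf B_{\mathrm{dR}}$. The group $G_K$ acts $E$-linearly on them. The ring $\Bp$ is a finite product of discrete valuation rings, with total ring of fractions $\Bd$. The ring $\Be$ is a principal ideal domain \cite[Proposition 1.1]{BDM}, and we set $\M_E=\Frac(\Be)$.

A \emph{$B$-pair} \cite{Berger,Nak} consists of a finite free $\Be$-module $W_e$ with a continuous semilinear action of $G_K$, and a $G_K$-stable $\Bp$-lattice in $\Bd\otimes_{\Be}W_e$. Tensor products and exact sequences are defined componentwise. A representation $\rho\colon G_K\to G(E)$ defines a tensor functor from $\Rep_E(G)$ to $B$-pairs,
\[ W(\rho)\colon V\longmapsto(\Be\otimes_EV,\ \Bp\otimes_EV), \]
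where $g\in G_K$ acts by $g\otimes\rho(g)$. Every $B$-pair of rank one is isomorphic to Nakamura's $W(\eta)$ for a unique character $\eta\colon K^\times\to E^\times$, and $W(\eta)\otimes W(\eta')\cong W(\eta\eta')$ \cite[\S1.4, Theorem 1.45]{Nak}.

\begin{defin}[{cf. \cite[Definitions 5.1 and 5.5]{Conti}}]
A \emph{triangulation} of $\rho$ is an exact, faithful, $E$-linear tensor functor $W_B$ from $\Rep_E(B)$ to $B$-pairs, together with a tensor isomorphism between its restriction to $\Rep_E(G)$ and $W(\rho)$. We identify isomorphic triangulations. The \emph{parameter} of $W_B$ is the homomorphism $\delta\colon K^\times\to T(E)$ such that $W_B(\lambda)\cong W(\lambda\circ\delta)$ for every character $\lambda$ of $T$. We call $\rho$ \emph{trianguline} if it has a triangulation after a finite extension of $E$.
\end{defin}

Let $f\colon G'\to G$ be a morphism that maps a Borel subgroup $B'$ into $B$, and let $\rho'\colon G_K\to G'(E)$ be a representation. Composition with $f^*\colon\Rep_E(B)\to\Rep_E(B')$ turns a triangulation of $\rho'$ with parameter $\delta'$ into a triangulation of $f\circ\rho'$ with parameter $f\circ\delta'$. We denote this operation by $f_*$.

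If $G_K$ acts on an $E$-algebra $R$, we let it act on $X(R)$ by
\[ g\star x=\rho(g)\cdot g(x). \]

\begin{prop}\label{fixed}
The triangulations of $\rho$ are in bijection with the fixed points of $G_K$ in $X(\M_E)$. Under this bijection, $f_*$ is induced by the morphism $G'/B'\to G/B$.
\end{prop}

\begin{proof}
Let $R$ be one of the rings $\Be$, $\Bp$, $\Bd$, and let $x\in X(R)$ and $g\in G_K$. If we extend scalars in $(\omega_x,\iota_x)$ along $g\colon R\to R$ and compose the trivialization with $\rho(g)$, we obtain the Borel structure attached to $g\star x$. By Lemma \ref{dict}, the operators $g\otimes\rho(g)$ on the modules $R\otimes_EV$, for $V\in\Rep_E(G)$, therefore extend to a $g$-semilinear tensor automorphism of $\omega_x$ if and only if $g\star x=x$. The extension is unique, so for a fixed point $x$ these automorphisms form an action of $G_K$.

It follows that the two components of a triangulation give fixed points $x_e\in X(\Be)$ and $x^+\in X(\Bp)$ with the same image in $X(\Bd)$, and that these points determine the triangulation.

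Conversely, two such points give functors $\omega_{x_e}$ and $\omega_{x^+}$ with actions of $G_K$, and a unique, hence equivariant, identification of their Borel structures over $\Bd$. We check that the values of the resulting functor are $B$-pairs. Let $x$ be $x_e$ or $x^+$, with ring $R$, and let $V\in\Rep_E(B)$. The module $\omega_x(V)$ is projective of constant rank $\dim V$, hence free. Moreover $V$ is a subquotient of a representation $V_1$ of $G$ \cite[Proposition 2.21(b)]{DM}. In a suitable basis, the matrix of $g$ on $\omega_x(V)$ is thus a block of its matrix on $R\otimes_EV_1$, so the action is continuous. The functor is exact and preserves ranks, so it is faithful. Hence it is a triangulation.

Finally, $X$ is projective, so clearing denominators in homogeneous coordinates gives
\[ X(\Be)=X(\M_E),\qquad X(\Bp)=X(\Bd). \]
A pair $(x_e,x^+)$ as above is therefore the same thing as a fixed point in $X(\M_E)$. The last assertion holds because $f$ maps $P_{x'}$ to $P_{f(x')}$, equivariantly for $B'\to B$.
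\end{proof}

For $G=\GL_n$ the fixed points are the $G_K$-stable complete flags in $\M_E^n$, and we recover the usual notion of triangulation.

\section{Lifting along isogenies}\label{lifting}

\subsection{Local lifting}

\begin{thm}\label{local}
Let $\pi\colon G'\to G$ be a surjective morphism of connected reductive groups with central kernel. Let $\rho'\colon G_K\to G'(E)$ be a representation and put $\rho=\pi\circ\rho'$. Then $\pi_*$ is a bijection from the triangulations of $\rho'$ to those of $\rho$. A triangulation of $\rho'$ whose image is strict is itself strict.
\end{thm}

\begin{proof}
Let $B'$ be a Borel subgroup of $G'$ and $B=\pi(B')$. The kernel of $\pi$ is central, so it lies in $B'$, and $\pi$ induces an isomorphism $G'/B'\cong G/B$. This isomorphism is defined over $E$ and carries the action of $\rho'(g)$ to that of $\rho(g)$. It therefore identifies the fixed points over $\M_E$, and Proposition \ref{fixed} gives the first claim. The second follows from the injectivity of $\pi_*$, since triangulations with equal parameters have images with equal parameters.
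\end{proof}

\subsection{Global lifting}\label{global}
We return to the notation of the introduction. Put $\xi_r=\zeta_{2^r}+\zeta_{2^r}^{-1}$, where $\zeta_{2^r}$ is a primitive $2^r$-th root of unity, and let $s\ge2$ be the largest integer with $\xi_s\in F$. The triple $(F,\varnothing,m)$ is in the \emph{special case} if $2^{s+1}$ divides $m$, none of $-1$, $2+\xi_s$, $-(2+\xi_s)$ is a square in $F$, and in each $2$-adic completion of $F$ at least one of them is a square. In particular (G1) passes from $q$ to its divisors.

Outside the special case, the Grunwald--Wang theorem says that $H^1(F,\mu_m)\to\prod_vH^1(F_v,\mu_m)$ is injective \cite[Chapter X, Theorem 1]{AT}. By Poitou--Tate duality \cite[Theorem 8.6.7]{NSW}, the kernel of this map is dual to the kernel of
\begin{equation}\label{hasse}
H^2(F,\Z/m)\longrightarrow\prod_vH^2(F_v,\Z/m).
\end{equation}
Under (G1), the map \eqref{hasse} is thus injective for every $m$ dividing $q$.

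\begin{proof}[Proof of Theorem \ref{B}]
The morphism $H'\to S(H')$ is \'etale, so $H'(E)\to S(H'(E))$ is a local homeomorphism. Hence $G_F\times_{H(E)}H'(E)$ is a profinite central extension of $G_F$ by $Z(E)$, and its continuous splittings are the lifts of $\rho$. Let $c\in H^2(F,Z(E))$ be its class. The restriction of $c$ at $v\in\Sigma$ vanishes by (G2). Its restriction at $v\notin\Sigma$ is inflated from $H^2(\widehat\Z,Z(E))=0$. Since $Z(E)$ is a product of groups $\Z/m$ with $m\mid q$, the injectivity of \eqref{hasse} gives $c=0$. So a lift exists.

Let $\rho'$ be any lift. Choose an open subgroup $U$ of $H'(E)$ with $U\cap Z(E)=1$, and a finite Galois extension $F'/F$ with $\rho'(G_{F'})\subset U$. If $v\notin\Sigma$ is unramified in $F'$, then $\rho'$ maps the inertia group at $v$ into $U\cap Z(E)=1$. This proves (i). Part (ii) is Theorem \ref{local} for $H'\to S(H')$.
\end{proof}

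\begin{proof}[Proof of Theorem \ref{A}]
The field $E$ has finitely many extensions of degree at most $\deg S$. If $E'$ is their compositum, then $H(E)\subset S(H'(E'))$, so Theorem \ref{B} applies over $E'$. At $v\in\Sigma_p$, the given triangulation of $\rho_v$ comes from a triangulation of $\rho'_v$. Its parameter $\delta''_v$ satisfies $S\circ\delta''_v=S\circ\delta'_v$, so $\delta'_v/\delta''_v$ takes values in $Z$.
\end{proof}

In \cite{Conti}, lifts are only required to satisfy $S\circ\rho'=\rho$ up to conjugation. For an isogeny this changes nothing, since the conjugating element lifts to $H'$ after a finite extension of $E$.

\begin{rem}\label{adjust}
Theorem \ref{A} departs from the wording of \cite[Theorem 5.12]{Conti} in two places.
\begin{enumerate}
\item The extension of $E$ is not mentioned there, but it cannot be avoided. Take $F=\Q(\sqrt{-5})$, $p=11$ and $E=\Q_{11}$, let $S$ be the squaring map of $\G_m$, and let $\rho$ be the quadratic character of the Hilbert class field of $F$. Then $\rho$ is everywhere unramified, and it is trivial at the complex place and at the inert prime $11$. All the assumptions hold, but $-1$ is not a square in $E$.
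\item The conclusion on $\delta'_v/\delta''_v$ is written there as a factorization through $\mu_q$. For cyclic $Z$ this is our statement. In general $\mu_q$ has to be replaced by $Z$: for an isogeny of tori, $\delta''_v$ is determined by $\rho'$, while $\delta'_v$ can be multiplied by any $Z$-valued character.
\end{enumerate}
\end{rem}

\section{Lifting along non-surjective morphisms}\label{nonsurj}

\subsection{Reminders on objects of rank one}\label{rankone}
Let $\Mb$ be the union of the fields $\M_E$ for $E$ large. We have $\Mb^{G_K}=\Qpb$ by \cite[Proposition 2.13]{BDM}. For a character $\eta$ of $K^\times$, let $[\eta]$ be the isomorphism class of the semilinear representation $\Mb\otimes_{\Be}W(\eta)_e$. We call $\eta$ \emph{algebraic} if $\eta=\prod_\sigma\sigma^{n_\sigma}$, where $\sigma$ runs over the $\Q_p$-embeddings $K\to\Qpb$ and $n_\sigma\in\Z$.

\begin{lemma}\label{alg}
The class $[\eta]$ is trivial if and only if $\eta$ is algebraic. In particular, distinct characters of finite order have distinct classes.
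\end{lemma}

\begin{proof}
The stable lattices in $\Bd$ are the products $\prod_\sigma t^{n_\sigma}\mathbf B_{\mathrm{dR}}^+\otimes_{K,\sigma}E$, where $t$ is Fontaine's uniformizer. Together with $\Be$ they form the $B$-pairs of the algebraic characters \cite[Lemma 2.12]{Nak}. So $\eta$ is algebraic if and only if $W(\eta)_e$ is trivial.

Suppose that $[\eta]$ is trivial. After enlarging $E$, there is an invariant $w\neq0$ in $\M_E\otimes W(\eta)_e$. Then $\Be w\cap W(\eta)_e$ is a non-zero stable submodule of both $\Be w$ and $W(\eta)_e$. Stable submodules are saturated \cite[Proposition 2.8]{BDM}, so $W(\eta)_e=\Be w$ is trivial.
\end{proof}

The \emph{weights} $w_\sigma(\eta)\in\Qpb$ are defined by $\eta(\exp a)=\exp\big(\sum_\sigma w_\sigma(\eta)\sigma(a)\big)$ for small $a\in K$. Up to sign, they are the Hodge--Tate--Sen weights of $W(\eta)$. Restriction to a finite extension $L/K$ replaces $\eta$ by $\eta\circ N_{L/K}$, whose weight at $\tau$ is $w_{\tau|_K}(\eta)$.

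A tuple $(\eta_1,\dots,\eta_n)$ is \emph{quasi-regular} if there is an embedding $\sigma$ such that, for all $i$ and $j$,
\[ w_\sigma(\eta_i/\eta_j)=0\quad\Longrightarrow\quad w_\tau(\eta_i/\eta_j)=0\ \text{ for every }\tau. \]
A trianguline representation is quasi-regular if it has such a parameter in some faithful representation of its target; cf. \cite[Definitions 3.7 and 5.9]{Conti}. We call a tuple \emph{quasi-regular modulo $\Z$} if the same condition holds with the weights read in $\Qpb/\Z$.

\subsection{A counterexample}
The local ingredient of the next example is a variant of the quaternion example at the end of \cite{BDM}. We add three characters to it in order to make the parameter liftable. Characters of finite order of $G_{\Q_p}$ and of $\Q_p^\times$ are identified by class field theory.

\begin{prop}\label{counter}
Let $p$ be any prime, and consider the morphism
\[ S\colon\GL_2\times\G_m^3\to\GL_6,\qquad(g,a,b,c)\mapsto\diag(\Sym^2g,a,b,c), \]
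whose kernel is central of order $2$. For a suitable $E$ there is a representation $\rho\colon G_\Q\to\GL_6(E)$ with finite image such that:
\begin{enumerate}
\item $\rho$ has a lift along $S$, and (G1) and (G2) hold;
\item $\rho_p$ is quasi-regular, and has a strict triangulation whose parameter lifts along $S$;
\item no lift of $\rho$, or of a conjugate of $\rho$, over any finite extension of $E$, is trianguline at $p$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a monic quartic polynomial over $\Z$ that defines a biquadratic extension of $\Q_p$, is irreducible modulo a second prime, and has an irreducible cubic factor modulo a third. This is possible by Krasner's lemma and the Chinese remainder theorem. Its Galois group contains a $4$-cycle and a $3$-cycle, so it is $\mathfrak S_4$. The decomposition group at $p$ is the normal Klein four-group.

Embed $\mathfrak S_4$ in $\PGL_2(\Qpb)$ as the octahedral group. By a theorem of Tate, every projective representation of $G_\Q$ with finite image lifts to a linear one with finite image \cite[\S6]{Serre}. We obtain $r\colon G_\Q\to\GL_2(E)$. The representation $\Sym^2r$ is the twist by $d=\det r$ of the rotation representation of $\mathfrak S_4$. It is therefore absolutely irreducible, and
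\[ \Sym^2r_p\cong d\chi_1\oplus d\chi_2\oplus d\chi_3, \]
where the $\chi_i$ are the non-trivial characters of the four-group. Choose a Dirichlet character $\psi$ of $p$-power conductor and of order so large that $d\chi_1,d\chi_2,d\chi_3,\psi^2,\psi^3,\psi^4$ are pairwise distinct on $G_{\Q_p}$. After enlarging $E$, put
\[ \rho=S\circ(r,\psi^2,\psi^3,\psi^4). \]
Then (i) holds, because $q=2$ is never special.

All the weights of $\rho_p$ vanish, so it is quasi-regular. By Lemma \ref{alg}, $\Mb\otimes\rho_p$ is a direct sum of six pairwise non-isomorphic lines. Its stable flags thus correspond to the orderings of the six characters, and every triangulation is strict. With the upper triangular Borel subgroups on both sides, one of the parameters is
\[ (\psi^2,\psi^3,\psi^4,d\chi_1,d\chi_2,d\chi_3)=S\circ\big(\diag(\psi,\psi^2),d\chi_1,d\chi_2,d\chi_3\big). \]
This proves (ii).

Let $(r',a,b,c)$ be a lift of a conjugate of $\rho$. Comparing the irreducible constituents over $G_\Q$ gives $\Sym^2r'\cong\Sym^2r$. If the lift is trianguline at $p$, then so is $r'$, with some parameter $(\eta_1,\eta_2)$. The Jordan--H\"older factors of $\Mb\otimes\Sym^2r'_p$ are then $[\eta_1^2]$, $[\eta_1\eta_2]$ and $[\eta_2^2]$. After renumbering the $\chi_i$ we get $[d\chi_1][d\chi_3]=[d\chi_2]^2$. This says that $[\chi_1\chi_3]=[\chi_2]$ is trivial, which contradicts Lemma \ref{alg}.
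\end{proof}

The proof shows that $r_p$ is not trianguline. By Theorem \ref{local}, neither is its projectivization, although the latter is a sum of characters in the faithful adjoint representation of $\PGL_2$. This disproves \cite[Proposition 5.10]{Conti}.

\subsection{A criterion in terms of the parameter}
In the example, the $[\chi_i]$ generate a non-cyclic finite group. We show that non-cyclic torsion is present in every counterexample.

\begin{thm}\label{criterion}
Let $S\colon H'\to H$ be a morphism of connected reductive groups with central kernel. Let $\rho'\colon G_K\to H'(E)$ be such that $S\circ\rho'$ has a triangulation with parameter $\delta$. Let $V$ be a representation of $H$ with central kernel and with weights $\lambda_1,\dots,\lambda_n$. Put $\eta_i=\lambda_i\circ\delta$, and let $\Lambda$ be the group generated by the classes $[\eta_i]$.
\begin{enumerate}
\item If the torsion subgroup of $\Lambda$ is cyclic, then $\rho'$ is trianguline.
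\item If $(\eta_1,\dots,\eta_n)$ is quasi-regular modulo $\Z$, then $\rho'|_{G_L}$ is trianguline for some finite extension $L/K$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $G$ be the image of $H'$ in $\GL(V)$. An element of $\ker(H'\to G)$ is central modulo $\ker S$. It is therefore central, because the adjoint group of $H'$ has trivial center. By Theorem \ref{local} we may replace $H'$ by $G$. We extend the scalars of $G$ and $V$ to $\Qpb$.

The finite-dimensional semilinear $\Mb$-representations of the abstract group $G_K$ form a Tannakian category over $\Mb^{G_K}=\Qpb$. Let $\mathcal T$ be the Tannakian subcategory generated by $\Mb\otimes V$. A Tannakian category with a tensor generator over an algebraically closed field is neutral \cite[Corollaire 6.20]{Deligne}, so $\mathcal T\cong\Rep_{\Qpb}(\Gamma)$ for an algebraic group $\Gamma$. All fiber functors on $\Rep_{\Qpb}(G)$ over $\Qpb$ are isomorphic. Hence the functor $\Mb\otimes(-)\colon\Rep_{\Qpb}(G)\to\mathcal T$ is isomorphic to restriction along a morphism $\Gamma\to G$, which is a closed embedding because $\Mb\otimes V$ generates $\mathcal T$.

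The given triangulation yields a stable complete flag in $\Mb\otimes V$ with graded pieces $[\eta_i]$. Thus $\Gamma$ is triangular in some basis of $V$, with diagonal characters $[\eta_i]$. By the Levi decomposition, $\Gamma=D\ltimes U$, where $U$ is unipotent and $D$ is diagonalizable with character group $\Lambda$.

We claim that $\rho'$ is trianguline if $D$ lies in a torus of $G$. In that case $\Gamma$ lies in a Borel subgroup $B$ of $G$, by Lemma \ref{groups}(ii). The $\Gamma$-stable subspace $\Lie B$ of $\Lie G$ corresponds to a $G_K$-stable subspace $\mathfrak b$ of $\Mb\otimes\Lie G$ of the same dimension. The bracket is a morphism in $\mathcal T$, so $\mathfrak b$ is a solvable subalgebra, and hence a Borel subalgebra. In characteristic zero $G/B$ is the variety of Borel subalgebras, so $\mathfrak b$ is a fixed point of $(G/B)(\Mb)$. It is defined over $\M_{E'}$ for a finite extension $E'/E$, and Proposition \ref{fixed} proves the claim.

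In case (i) the group $D/D^\circ$ is cyclic, being dual to the torsion subgroup of $\Lambda$. So $D$ lies in a torus by Lemma \ref{groups}(i).

In case (ii), note that the groups $\Lambda_L$ attached to the restrictions $\rho'|_{G_L}$ are quotients of the finitely generated abelian group $\Lambda$. After replacing $K$ by a finite extension, which preserves the assumption, we may suppose that $\Lambda\to\Lambda_L$ is injective for every $L$. By Lemma \ref{alg}, the weights define homomorphisms $w_\tau\colon\Lambda\to\Qpb/\Z$. Let $D_\tau\subset D$ be the annihilator of $\ker w_\tau$.

The subgroups $D^\circ$ and $D_\tau$, for all $\tau$, generate $D$. Indeed, a character of $D$ that is trivial on all of them is a torsion class $[\eta]$ with integral weights. After an algebraic twist, the weights of $\eta$ vanish. Some power of $\eta$ is then algebraic with vanishing weights, so $\eta$ has finite order. Hence $[\eta]$ dies in some $\Lambda_L$, and it is trivial.

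Let $\sigma$ be the embedding given by the assumption. The character group of $D_\sigma$ embeds in $\Qpb/\Z$, so its torsion subgroup is cyclic. Therefore $D^\circ D_\sigma$ has cyclic component group, and it lies in a maximal torus $T_0$ of $G$ by Lemma \ref{groups}(i). The assumption says that every $D_\tau$ acts by scalars on each eigenspace of $D_\sigma$ in $V$. The torus $T_0$ preserves these eigenspaces, so it commutes with $D_\tau$. Since $T_0$ is its own centralizer in $G$, it contains every $D_\tau$, and hence $D$.
\end{proof}

Part (i) with $V=\Lie H$ is the first assertion of Theorem \ref{C}. The next corollary and its proof give the second.

\begin{cor}\label{rk1}
In Theorem \ref{criterion}, suppose that $H'$ has semisimple rank one, that $S$ maps the center of $H'$ into that of $H$, and that $\delta=S\circ\delta'$ for a parameter $\delta'$ of $H'$. Then $\rho'$ is trianguline.
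\end{cor}

\begin{proof}
Take $V=\Lie H$. Each $\lambda_i\circ S$ is trivial on the center of $H'$, so it is a multiple of the positive root $\alpha$ of $H'$. Thus $\Lambda$ is contained in the cyclic group generated by $[\alpha\circ\delta']$.
\end{proof}

\begin{rem}
The assumption of Theorem \ref{criterion}(ii) is automatic if $K=\Q_p$, or if all the weights are integers. For $K=\Q_p$ and the morphism $\GL_m\times\GL_n\to\GL_{mn}$ we recover \cite[Theorem A]{BDM}: two non-zero representations of $G_{\Q_p}$ with trianguline tensor product are potentially trianguline.

We do not know whether the assumptions of \cite[Corollary 5.13]{Conti} force every lift to be trianguline when $S$ is an arbitrary irreducible representation of $\GL_n$ with $n\geq3$.
\end{rem}

\section{Appendix: a lemma on algebraic groups}

We work over an algebraically closed field of characteristic zero. Besides the basic theory of \cite{Hum}, we use two classical theorems. By Mostow \cite{Mostow}, a linear algebraic group is the semidirect product of its unipotent radical and a Levi subgroup, which can be chosen to contain any given diagonalizable subgroup. By Borel and Tits (see \cite[\S30.3]{Hum}), a closed unipotent subgroup $U$ of a connected reductive group lies in the unipotent radical $R_u(P)$ of a parabolic subgroup $P$ that contains the normalizer of $U$. The following lemma is well known; see \cite{Steinberg} for finer versions of (i).

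\begin{lemma}\label{groups}
Let $D$ be a closed diagonalizable subgroup of a connected reductive group $G$.
\begin{enumerate}
\item If $D/D^\circ$ is cyclic, then $D$ lies in a maximal torus of $G$.
\item If $D$ lies in a torus of $G$ and normalizes a closed unipotent subgroup $U$, then $DU$ lies in a Borel subgroup of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $s\in D$ generate $D/D^\circ$. It is a semisimple element of the connected group $Z_G(D^\circ)$, so it lies in a maximal torus of that group. This torus contains the central torus $D^\circ$, and hence $D$.

(ii) Choose a parabolic subgroup $P$ with $U\subset R_u(P)$ and $D\subset P$, and a Levi subgroup $L$ of $P$ containing $D$. Then $L=Z_G(A)$, where $A$ is the connected center of $L$. The group $Z_G(D)^\circ$ contains $A$, and by assumption it contains a maximal torus of $G$. A maximal torus $T_0$ of $Z_G(D)^\circ$ containing $A$ is therefore maximal in $G$. Now $D\subset Z_G(T_0)=T_0\subset Z_G(A)=L$, so $DU$ lies in the connected solvable group $T_0R_u(P)$.
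\end{proof}

\begin{thebibliography}{CMQ26}

\bibitem[AT09]{AT} E. Artin and J. Tate, \emph{Class field theory}, AMS Chelsea, 2009.

\bibitem[Ber08]{Berger} L. Berger, \emph{Construction de $(\varphi,\Gamma)$-modules: repr\'esentations $p$-adiques et $B$-paires}, Algebra Number Theory \textbf{2} (2008), 91--120.

\bibitem[BD21]{BDM} L. Berger and G. Di Matteo, \emph{On triangulable tensor products of $B$-pairs and trianguline representations}, Int. J. Number Theory \textbf{17} (2021). Numbering as in arXiv:1906.04646.

\bibitem[Conr11]{Conrad} B. Conrad, \emph{Lifting global representations with local properties}, preprint, 2011.

\bibitem[Cont17]{ContiSchur} A. Conti, \emph{Trianguline Galois representations and Schur functors}, arXiv:1711.02025.

\bibitem[Cont21]{Conti} A. Conti, \emph{Lifting trianguline Galois representations along isogenies}, arXiv:2101.02189. All references are to the arXiv text.

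\bibitem[CMQ26]{CMQ} A. Conti, M. Moakher and J. Quast, \emph{The trianguline variety for reductive groups}, arXiv:2607.02215.

\bibitem[dD20]{dD} V. de Daruvar, Ph.D. thesis, 2020. Cited after \cite{Conti} and \cite{CMQ}.

\bibitem[Del90]{Deligne} P. Deligne, \emph{Cat\'egories tannakiennes}, in The Grothendieck Festschrift II, Birkh\"auser, 1990, 111--195.

\bibitem[DM82]{DM} P. Deligne and J. S. Milne, \emph{Tannakian categories}, in Lecture Notes in Math. \textbf{900}, Springer, 1982, 101--228.

\bibitem[DS95]{DS} V. Drinfeld and C. Simpson, \emph{$B$-structures on $G$-bundles and local triviality}, Math. Res. Lett. \textbf{2} (1995), 823--829.

\bibitem[Hum75]{Hum} J. E. Humphreys, \emph{Linear algebraic groups}, Springer, 1975.

\bibitem[Mos56]{Mostow} G. D. Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. \textbf{78} (1956), 200--221.

\bibitem[Nak09]{Nak} K. Nakamura, \emph{Classification of two-dimensional split trianguline representations of $p$-adic fields}, Compos. Math. \textbf{145} (2009), 865--914.

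\bibitem[NSW08]{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[Ser77]{Serre} J.-P. Serre, \emph{Modular forms of weight one and Galois representations}, in Algebraic number fields (Durham, 1975), Academic Press, 1977, 193--268.

\bibitem[Ste75]{Steinberg} R. Steinberg, \emph{Torsion in reductive groups}, Adv. Math. \textbf{15} (1975), 63--92.

\bibitem[Win95]{Win} J.-P. Wintenberger, \emph{Rel\`evement selon une isog\'enie de syst\`emes de repr\'esentations $\ell$-adiques associ\'es aux motifs}, Invent. Math. \textbf{120} (1995), 215--240.

\end{thebibliography}

\end{document}
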